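\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{unnumberedremark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}}
\allowdisplaybreaks

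\begin{document}
\title[Arbitrary Lefschetz values and wild measures]
{Motivic Asymptotics of Moduli Spaces of Curves:\\
Arbitrary Lefschetz Values and Wild Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14C15, 11F80, 05A16}
\keywords{Moduli spaces of curves, Hassett spaces, motivic measures, tameness, modular Galois representations, singularity analysis}

\begin{abstract}
Cotti proved that a tame motivic measure with positive Lefschetz value has universal fixed-genus asymptotics on the moduli spaces of stable pointed curves and on their all-light Hassett models. We extend this theorem to every nonzero complex Lefschetz value, in both chambers, and replace the exponential tameness bounds by bounds of factorial size. The new condition is necessary and sufficient for the all-light formula in genus one. In every genus, the all-light formula implies the ordinary one with no further hypothesis. We also prove that some hypothesis is unavoidable. Using the Galois representations of cusp forms, we construct measures with any nonzero Lefschetz value that take arbitrarily prescribed values on infinitely many moduli spaces of each positive genus.
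\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{1.1. The problem and the generating series.}
In this paper a \emph{measure} is a unital ring homomorphism $\mu:K_0(\Var_\C)\to\C$. Its \emph{Lefschetz value} is $\lambda=\mu(\LL)$, where $\LL=[\mathbb A^1]$. Let $\overline M_{g,n}$ be the coarse moduli space of stable $n$-pointed curves of genus $g\ge1$. Let $\overline M_{g,(0^+)^n}$ be the coarse Hassett space in which all markings are allowed to collide \cite{Hassett}. Their generating series are
\[
A_g^\mu(z)=\sum_n\mu(\overline M_{g,(0^+)^n})\frac{z^n}{n!},\qquad
G_g^\mu(t)=\sum_n\mu(\overline M_{g,n})\frac{t^n}{n!}.
\]

For $\lambda>0$, G.\,Cotti \cite[Theorems~7.4--7.6]{Cotti} found the leading asymptotics of the coefficients of both series, under an analytic continuation hypothesis $(\mathrm H_g)$. The answer depends only on $g$ and $\lambda$. He deduced $(\mathrm H_g)$ from \emph{graph tameness}, a collection of exponential bounds which holds for Hodge--Deligne evaluations. This leaves the following question.
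\begin{center}
\itshape Do the universal asymptotics hold for all measures with $\lambda\ne0$?\\
If not, how much tameness do they require?
\end{center}
We show that the positivity of $\lambda$ can be dropped, and that tameness can be weakened considerably but not removed. The value $\lambda=0$ is excluded throughout, because the singularities responsible for the asymptotics are then absent.

\medskip\noindent\textbf{1.2. The universal singularities.}
The two series satisfy $G_g^\mu=A_g^\mu\circ\Psi_\lambda$, where $\Psi_\lambda$ is the compositional inverse of
\[
\Phi_\lambda(z)=\frac{(e^{\lambda z}-1)/\lambda-\lambda(e^z-1)}{1-\lambda},
\qquad \Phi_1(z)=(2-z)e^z-2.
\]
The critical points of $\Phi_\lambda$ nearest to the origin form the set
\[
\Sigma_\lambda=\Bigl\{\frac{\Log\lambda}{\lambda-1}\Bigr\}\quad(\lambda\notin(-\infty,0]),
\qquad
\Sigma_\lambda=\Bigl\{\frac{\log|\lambda|\pm\pi i}{\lambda-1}\Bigr\}\quad(\lambda<0),
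\]
with $\Sigma_1=\{1\}$. For $\sigma\in\Sigma_\lambda$ put
\[
\rho_\sigma=\Phi_\lambda(\sigma)=e^\sigma-1-\lambda^{-1},\qquad
\delta=|\sigma|,\qquad r=|\rho_\sigma|.
\]
The numbers $\delta$ and $r$ depend only on $\lambda$. For $\lambda>0$, the dominant singularity of $\Psi_\lambda$ is found using the positivity of its coefficients. For other $\lambda$ this argument is unavailable, and the problem is left open in \cite[Appendix~C]{Cotti}, apart from the example $\lambda=-1$.

\begin{maintheorem}[Universal singularities]\label{thm:A}
Let $\lambda\in\C^*$. Then $r>0$, and $\Psi_\lambda$ maps the disk $|t|<r$ holomorphically into the disk $|z|<\delta$. It continues holomorphically across each point of the circle $|t|=r$ other than the $\rho_\sigma$, and $|\Psi_\lambda|<\delta$ at these points. At $\rho_\sigma$ it has a convergent Puiseux expansion
\[
\Psi_\lambda(t)=\sigma-a_\sigma(1-t/\rho_\sigma)^{1/2}+\cdots,
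\qquad
a_\sigma^2=\frac{2\rho_\sigma}{\lambda e^\sigma},\qquad
\Bigl|\Arg\frac{a_\sigma}{\sigma}\Bigr|<\frac\pi4.
\]
\end{maintheorem}

The proof, in Section~\ref{sec:coordinate}, establishes a minimum-modulus inequality for $\lambda<0$ and then applies the maximum principle in the variable $\Log\lambda$.

\medskip\noindent\textbf{1.3. From growth conditions to asymptotics.}
Put $m=3g-3$. For $g\ge2$, let $\gamma_g$ be the sum of $1/|\Aut\Gamma|$ over the connected trivalent multigraphs with first Betti number $g$, and set
\[
K^A_\sigma=\frac{\gamma_ge^{2(g-1)(\lambda-2)\sigma}}{\Gamma(m)(\lambda\sigma)^m},
\qquad
K^G_\sigma=\frac{\gamma_ge^{2(g-1)(\lambda-2)\sigma}}{\Gamma(m/2)(\lambda a_\sigma)^m}.
\]
For $g=1$ set $K^A_\sigma=1/2$ and $K^G_\sigma=1/4$. The \emph{universal formulas} in the all-light and the ordinary (Deligne--Mumford) chambers are
\begin{align}
\mu(\overline M_{g,(0^+)^n})&=n!\,n^{m-1}
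\Bigl(\sum_{\sigma\in\Sigma_\lambda}K^A_\sigma\sigma^{-n}+o(\delta^{-n})\Bigr),
\tag{$\mathrm L_g$}\\
\mu(\overline M_{g,n})&=n!\,n^{m/2-1}
\Bigl(\sum_{\sigma\in\Sigma_\lambda}K^G_\sigma\rho_\sigma^{-n}+o(r^{-n})\Bigr).
\tag{$\mathrm{DM}_g$}
\end{align}
For $\lambda>0$ they are the equivalents of \cite{Cotti}.

Let $\mathcal V_{h,0,n}\subset\overline M_{h,(0^+)^n}$ be the locus of smooth curves. Our first condition asks that it be negligible on the scale of $(\mathrm L_h)$:
\begin{equation}
\mu(\mathcal V_{h,0,n})=o\bigl(n!\,\delta^{-n}n^{3h-4}\bigr).
\tag{$\mathrm S_h$}
\end{equation}
In genus $g\ge2$, the symmetries of dual graphs give finitely many \emph{residual families} $Y_{\tau,n}$. Each has an action of a finite group $G_\tau$ and an exponent $k_\tau\le m-1$; see Section~\ref{sec:formal}. Our second condition, which is empty for $g=1$, is that for each $\tau$
\begin{equation}
\mu(Y_{\tau,n}/G_\tau)-\frac{\mu(Y_{\tau,n})}{|G_\tau|}
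=o\bigl(n!\,\delta^{-n}n^{m-k_\tau-1}\bigr).
\tag{$\mathrm Q_g$}
\end{equation}
We call $\mu$ \emph{weakly tame in genus $g$} if it satisfies $(\mathrm S_1),\ldots,(\mathrm S_g)$ and $(\mathrm Q_g)$. For a graph-tame measure, all the left-hand sides are $O(C^n)$.

\begin{maintheorem}[Weak tameness and fixed-genus asymptotics]\label{thm:B}
Let $\mu$ be a measure with $\lambda\in\C^*$, and let $g\ge1$.
\begin{enumerate}
\item Formula $(\mathrm L_g)$ implies $(\mathrm{DM}_g)$.
\item If $(\mathrm Q_g)$ holds and $(\mathrm S_h)$ holds for $1\le h<g$, then $(\mathrm L_g)$ is equivalent to $(\mathrm S_g)$.
\end{enumerate}
In particular, both formulas hold if $\mu$ is weakly tame in genus $g$, and $(\mathrm L_1)$ is equivalent to $(\mathrm S_1)$ unconditionally.
\end{maintheorem}

This is proved in Section~\ref{sec:asymptotics}. No continuation beyond a circle of convergence is assumed. The theorem covers every graph-tame measure with $\lambda\ne0$, and hence every Hodge--Deligne evaluation $E_c(-;u,v)$ with $uv\ne0$ \cite[Proposition~7.13]{Cotti}.

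\medskip\noindent\textbf{1.4. Wild measures.}
For a general measure the universal formulas are false, and no growth bound can replace them.

\begin{maintheorem}[Wild measures and sharpness]\label{thm:C}
Fix $\lambda\in\C^*$. All measures below have Lefschetz value $\lambda$.
\begin{enumerate}
\item Let $c_{g,n}$ and $c'_{g,n}$ be arbitrary complex numbers. There is a measure $\mu$ such that, for every $g\ge1$, each of the equalities
\[
\mu(\overline M_{g,n})=c_{g,n},\qquad \mu(\overline M_{g,(0^+)^n})=c'_{g,n}
\]
holds for infinitely many $n$.
\item Fix $g\ge1$, a chamber, and real numbers $\eta_n$ with $\inf\eta_n>0$. Write the error term in $(\mathrm L_g)$ or $(\mathrm{DM}_g)$ as $\epsilon_n\delta^{-n}$ or $\epsilon_nr^{-n}$. There is a measure with $\limsup|\epsilon_n|/\eta_n=1$.
\item There is a measure that satisfies $(\mathrm S_1)$ with $O$ in place of $o$ and violates both $(\mathrm L_1)$ and $(\mathrm{DM}_1)$. There is also one that satisfies $(\mathrm{DM}_1)$ and violates $(\mathrm L_1)$.
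\item There is a measure that is weakly tame in every genus but is not vertex-tame, and hence not graph-tame.
\end{enumerate}
\end{maintheorem}

The measures are constructed in Section~\ref{sec:modular}, and the theorem is proved in Section~\ref{sec:wild}. In particular, $(\mathrm H_g)$ can fail for every $g\ge1$ and every $\lambda>0$. One question is not settled here: for $g\ge2$, we do not know whether $(\mathrm Q_g)$ follows from the conditions $(\mathrm S_h)$.

\begin{unnumberedremark}[Related work]
The change of variables is due to S.\,Kannan, S.\,Serpente and C.\,H.\,Yun \cite{KSY} for Hodge--Deligne polynomials, and to Cotti in the Grothendieck ring. For $\lambda\notin[0,\infty)$, Cotti obtains the all-light asymptotics under continuation hypotheses. He also describes the shape of the ordinary ones, assuming that the dominant singularities of $\Psi_\lambda$ are known \cite[Appendix~C]{Cotti}.

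J.\,Choi and Y.-H.\,Kiem \cite{ChoiKiem} treat Betti and Hodge polynomials for complex $\lambda$ near $1$. They identify graphs with one elliptic leaf as the first source of non-Tate cohomology, an observation we use in Lemma~\ref{lem:nonconstant}. In genus zero, G.\,B\'erczi and Kiem \cite{BercziKiem} prove that the Poincar\'e polynomials have only negative zeros; we do not use this.

Measures built from Galois representations were used by N.\,Naumann \cite{Naumann} to prove algebraic independence in Grothendieck rings. M.\,Larsen and V.\,Lunts \cite{LarsenLunts} used such measures, with image in products of copies of $\SL_2$, to prove irrationality of motivic zeta functions. Our construction follows the same general idea, and controls its growth by Hodge--Tate weights.
\end{unnumberedremark}

\noindent\textbf{1.5. Structure of the paper.}
Section~\ref{sec:formal} states the formal identities taken from \cite{Cotti}. Section~\ref{sec:coordinate} studies the inverse coordinate, and Section~\ref{sec:asymptotics} derives the asymptotics. Section~\ref{sec:modular} refines the virtual Poincar\'e polynomial by one variable for each weight of cusp forms. Section~\ref{sec:wild} specializes these variables to obtain wild measures.

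\medskip\noindent\textbf{Notation and conventions.}
$\Arg$ and $\Log$ are principal values. The total compactly supported Betti number of $X$ is $b_c(X)$. The genus and $\lambda$ are fixed in all limits, and we often omit the subscript $\lambda$.

\section{The formal decompositions}\label{sec:formal}

We collect the identities that hold for every measure, and observe that all vertex series of a given genus are determined by one of them.

\subsection{The coordinate and the propagator}
The \emph{propagator} is
\[
P(z)=\frac{e^z}{\Phi'(z)}=\frac{\lambda-1}{\lambda-e^{(\lambda-1)z}},
\qquad P(z)=\frac1{1-z}\ \text{ if }\lambda=1.
\]
Its poles of least modulus are the points of $\Sigma_\lambda$. At such a point $\sigma$ one has $e^{\lambda\sigma}=\lambda e^\sigma$ and
\begin{equation}\label{eq:local}
P(z)=\frac1{\lambda(\sigma-z)}+O(1),\qquad \Phi''(\sigma)=-\lambda e^\sigma.
\end{equation}
Direct substitution also gives the symmetry
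\begin{equation}\label{eq:symmetry}
\Phi_{1/\lambda}(\lambda z)=\lambda\Phi_\lambda(z).
\end{equation}

\subsection{Vertex series and residual families}
Let $\mathcal V_{h,d,n}$ be the coarse space of smooth genus-$h$ curves with $d$ distinct heavy markings and $n$ light markings. The light markings avoid the heavy ones but may meet each other. We assume $2h-2+d>0$, or $(h,d)=(1,0)$ and $n\ge1$. Put $V_{h,d}^\mu=\sum_n\mu(\mathcal V_{h,d,n})z^n/n!$.

Stratify $\mathcal V_{h,d,n+1}$ by the set of light markings that meet the first one, and regard their common position as a new heavy marking. Together with $\mathcal V_{0,3,n}=(\mathbb P^1\setminus\{0,1,\infty\})^n$, this gives
\begin{equation}\label{eq:vertex}
V_{h,d+1}^\mu=e^{-z}(V_{h,d}^\mu)',\qquad V_{0,3}^\mu=e^{(\lambda-2)z}.
\end{equation}

For $g\ge2$, let $\mathfrak C_g$ be the finite set of stable graphs of genus $g$ without legs. Write $E(\Gamma)$ for the number of edges, and $h_v,d_v$ for the genus and valence of a vertex. Then
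\begin{equation}\label{eq:dimension}
E(\Gamma)+\sum_v(3h_v-3+d_v)=m.
\end{equation}
Let $\mathfrak T_g\subset\mathfrak C_g$ consist of the graphs whose vertices all have type $(0,3)$. The \emph{universal part} of the all-light series is
\[
A_1^0=\tfrac12\log P,\qquad A_g^0=\gamma_ge^{2(g-1)(\lambda-2)z}P^m\quad(g\ge2).
\]

\begin{proposition}[Cotti]\label{prop:cotti}
For every measure and every $g\ge1$, one has $G_g^\mu=A_g^\mu\circ\Psi$. Put $R_g^\mu=A_g^\mu-A_g^0$.
\begin{enumerate}
\item The series $R_1^\mu-V_{1,0}^\mu$ is entire and depends only on $\lambda$.
\item For $g\ge2$,
\begin{equation}\label{eq:remainder}
R_g^\mu=\sum_{\Gamma\in\mathfrak C_g\setminus\mathfrak T_g}
\frac{\prod_vV^\mu_{h_v,d_v}}{|\Aut\Gamma|}P^{E(\Gamma)}
+\sum_\tau c_\tau D_\tau^\mu P^{k_\tau}.
\end{equation}
The second sum is finite, $c_\tau\in\Q$, and $n![z^n]D_\tau^\mu$ is the left-hand side of $(\mathrm Q_g)$. Each index $\tau$ is attached to a graph $\Gamma\in\mathfrak C_g$, with $0\le k_\tau\le E(\Gamma)-1$. The variety $Y_{\tau,n}$ is a disjoint union of products of tori and vertex spaces of $\Gamma$. It and its $G_\tau$-action are defined over $\Qbar$ and do not depend on $\mu$.
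\item Each of the sequences $\mathcal V_{h,d,n}$ with $2h-2+d>0$, $Y_{\tau,n}$ and $Y_{\tau,n}/G_\tau$ has dimension at most $n+O(1)$ and satisfies $b_c=O(C^n)$ for some $C$.
\end{enumerate}
\end{proposition}

These are Corollary~5.6, Proposition~6.3, Theorem~4.5, Lemma~7.12 and the proof of Proposition~7.13 in \cite{Cotti}. The residual families are constructed in \cite[Section~4.3]{Cotti}; we need only the properties just listed.

A measure is \emph{vertex-tame} if each sequence $\mu(\mathcal V_{h,d,n})$ is exponentially bounded. It is \emph{graph-tame} if the same also holds for each $\mu(Y_{\tau,n})$ and $\mu(Y_{\tau,n}/G_\tau)$.

\section{The inverse coordinate at an arbitrary Lefschetz value}\label{sec:coordinate}

We first treat $\lambda<0$ by following the argument of $\Phi'$ along radii. The negative axis bounds the domain of $\Log\lambda$, so the maximum principle then gives all other values.

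\subsection{A minimum-modulus inequality}

\begin{proposition}\label{prop:minmod}
Let $\lambda<0$. Then $r>0$ and $|\Phi(z)|\ge r$ on the circle $|z|=\delta$, with equality only on $\Sigma_\lambda$. For $\sigma\in\Sigma_\lambda$, the number
\[
\kappa=-\sigma^2\Phi''(\sigma)/\Phi(\sigma)
\]
has positive real part.
\end{proposition}

\begin{proof}
By \eqref{eq:symmetry} we may take $\lambda=-\varepsilon$ with $0<\varepsilon\le1$. Put
\[
p=\frac1{1+\varepsilon},\qquad q=\frac{\varepsilon}{1+\varepsilon},\qquad
F(Z)=\frac{\Phi(pZ)}p,\qquad Z=X+iY.
\]
With $v=\varepsilon e^Z$ and $L=\varepsilon^{-1}\bigl((1-\varepsilon^2)e^{qZ}-1\bigr)$, we have
\[
F=e^{-qZ}(L+v),\qquad F'=pe^{-qZ}(1+v).
\]
The set $\Sigma_\lambda$ corresponds to $Z_0$ and $\overline Z_0$, where
\[
Z_0=X_0+i\pi=r_0e^{i\theta_0},\qquad X_0=\log(1/\varepsilon),\qquad 0<\theta_0\le\pi/2.
\]
The corresponding critical value has imaginary part $\im e^{pZ_0}>0$, so $r>0$.

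We shall use the inequality
\begin{equation}\label{eq:angle}
qr_0\le\theta_0.
\end{equation}
It is an equality at $X_0=0$, and
\[
\frac{d}{dX_0}\log\frac{qr_0}{\theta_0}
=-p+\frac{X_0}{r_0^2}+\frac{\sin\theta_0}{r_0\theta_0}
\le-\frac12+\frac1{2\pi}+\frac1\pi<0.
\]

By conjugation it suffices to consider $Z=r_0e^{i\theta}$ with $0\le\theta\le\pi$. Where $F'(Z)\ne0$,
\begin{equation}\label{eq:dtheta}
\frac{d}{d\theta}|F|^2=2|ZF'|^2\im\frac{F}{ZF'},
\qquad \frac{F(Z)}Z=\int_0^1F'(sZ)\,ds.
\end{equation}
The function $\alpha(Z)=-qY+\Arg(1+v)$ is an argument of $F'(Z)$. On the strip $0\le Y<\pi$ it satisfies
\begin{equation}\label{eq:alpha}
\alpha(Z)=\Bigl(p-\frac12\Bigr)Y+\arctan\Bigl(\tanh\frac{X-X_0}2\tan\frac Y2\Bigr),
\qquad -q\pi<\alpha(Z)<p\pi.
\end{equation}
In particular, two values of $\alpha$ on this strip differ by less than $\pi$. We divide the half-circle into three arcs.

\smallskip\noindent\emph{The right arc, $0<\theta<\theta_0$.}
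Here $X>X_0$ and $0<Y<\pi$. Formula \eqref{eq:alpha} gives $\alpha(sZ)<\alpha(Z)$ for $0<s<1$. Hence $\im(F'(sZ)/F'(Z))<0$, and $|F|$ is strictly decreasing in $\theta$ by \eqref{eq:dtheta}.

\smallskip\noindent\emph{The left arc, $\pi-\theta_0<\theta<\pi$.}
Here $X<0$ and $0<Y<\pi$. Let $w$ be the value of $v/(1+v)$ at $sZ$, for $0<s\le1$. At that point $|v|<\varepsilon$ and $\im v>0$, so $\re w<q$ and $\im w>0$. Therefore
\[
\frac d{ds}\alpha(sZ)=Y(\re w-q)+X\im w<0.
\]
By \eqref{eq:dtheta}, $|F|$ is strictly increasing in $\theta$.

\smallskip\noindent\emph{The top arc, $\theta_0\le\theta\le\pi-\theta_0$.}
This arc is a point if $\varepsilon=1$, so let $\varepsilon<1$. We claim that
\begin{equation}\label{eq:halfplane}
|\alpha(Z)|<\pi/2\qquad\text{if }|Z|\le r_0,\quad Y\ge0,\quad X<X_0.
\end{equation}
In this region $|v|<1$, so $\alpha<\pi/2$. If $Y\le\pi$, then $\alpha\ge-q\pi>-\pi/2$. If $Y>\pi$, put $x=X_0-X$ and $y=Y-\pi$. The disk lies on one side of its tangent at $Z_0$, so $y/x<\cot\theta_0$. Thus
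\[
|\tan\Arg(1+v)|=\frac{|\sin y|}{e^x-\cos y}<\frac yx<\cot\theta_0.
\]
By \eqref{eq:angle}, $\alpha>-qr_0-(\pi/2-\theta_0)\ge-\pi/2$. This proves \eqref{eq:halfplane}. It follows from \eqref{eq:dtheta} that $\chi:=\Arg(F/Z)$ lies in $(-\pi/2,\pi/2)$ on the top arc.

On this arc $0<qY\le\pi/2$. Hence both $L$ and
\[
\frac{\varepsilon L}{qZ}=(1-\varepsilon^2)\int_0^1e^{sqZ}\,ds-\frac{\varepsilon^2}{qZ}
\]
have positive imaginary part. This has two consequences. First, $\varphi:=\Arg L$ satisfies $\theta<\varphi<\pi$. Second, the function $H=e^{-qZ}L$ has $H/(ZH')=L/(pZ)$, so $|H|$ increases with $\theta$. We obtain a lower bound
\[
|F|\ge W:=e^{-qX}(|L|-|v|)=|H|-\varepsilon e^{pX},
\]
where $W$ is strictly increasing in $\theta$.

The function $\omega=\chi+\theta+qY$ is a continuous argument of $L+v=e^{qZ}F$, and
\[
-\pi/2<\omega<\theta+\pi<\varphi+\pi.
\]
At $\theta_0$ we have $v=-1$, so $\varphi<\omega<\pi$ there. Let $\theta_1$ be the first point of the arc at which $\omega=\varphi$, or its endpoint if there is none. On $[\theta_0,\theta_1)$,
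\[
|vL|\sin(Y-\varphi)=\im\bigl((L+v)\overline L\bigr)>0.
\]
By continuity $0<Y-\varphi<\pi$, so $\pi\le Y<2\pi$. Thus $\Arg(1+v)\le0$ on $(\theta_0,\theta_1)$. Since $\omega>\varphi>\theta$, on that interval
\[
-\pi/2<\alpha(Z)\le-qY<\chi<\pi/2.
\]
By \eqref{eq:dtheta}, $|F|$ is strictly increasing on $[\theta_0,\theta_1]$.

Suppose that $\omega=\varphi$ at $\theta_1$. Then $L+v$ is a positive multiple of $L$. Also $Y-\varphi=\pi$, because $Y\ge\pi>\varphi$, so $v$ is a negative multiple of $L$. Hence $|F|=W$ at $\theta_1$. On the rest of the arc, $|F|\ge W>W(\theta_1)>|F(Z_0)|$.

\smallskip
The three arcs together prove the minimum-modulus assertion. Finally, $F''(Z_0)=-pe^{-qZ_0}$, so $\kappa$ has argument $\theta_0-q\pi-\chi(\theta_0)$. We have $-q\pi<\chi(\theta_0)<\pi/2$: this follows from $\omega(\theta_0)>\theta_0$ if $\varepsilon<1$, while $\chi(\theta_0)=0$ if $\varepsilon=1$. As $q\pi\le\theta_0\le\pi/2$ by \eqref{eq:angle}, the argument of $\kappa$ lies in $(-\pi/2,\pi/2)$.
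\end{proof}

\subsection{From the negative axis to the whole plane}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A bounded inverse branch of $\Phi$ on a disk extends continuously to the closed disk. Indeed, its cluster set at a boundary point is connected and lies in a discrete fiber of $\Phi$. We use this fact below without comment.

\smallskip\noindent\emph{Negative $\lambda$.}
By Proposition~\ref{prop:minmod}, $\Phi_\lambda$ has no zero on $|z|=\delta$. The number of zeros inside this circle is therefore independent of $\lambda<0$, and it is one for $\Phi_{-1}=\sinh$. By Rouch\'e's theorem, each $t$ with $|t|<r$ has exactly one preimage in $|z|<\delta$, counted with multiplicity. This preimage is $\Psi(t)$.

On the circle $|t|=r$, the equality $|\Psi(t)|=\delta$ forces $\Psi(t)\in\Sigma_\lambda$. Conversely, as $s\uparrow1$,
\[
\Phi(s\sigma)=\rho_\sigma\bigl(1-\tfrac12\kappa(1-s)^2+O((1-s)^3)\bigr).
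\]
This has modulus less than $r$, since $\re\kappa>0$. Hence $\Psi(\Phi(s\sigma))=s\sigma$, and so $\Psi(\rho_\sigma)=\sigma$.

\smallskip\noindent\emph{All other $\lambda$.}
For $|\im u|\le\pi$ put $\lambda=e^u$, $\sigma=u/(e^u-1)$ and $\rho=\Phi_\lambda(\sigma)$. Consider the formal series
\[
B_u(\zeta)=\frac{\Psi_\lambda(\rho\zeta)}\sigma=\sum_{n\ge1}b_n(u)\zeta^n.
\]
The coefficients of $\Psi_\lambda$ are polynomials in $\lambda$, so each $b_n$ is holomorphic on the closed strip. It is even in $u$ by \eqref{eq:symmetry}. For $\re u\le0$, the functions $\lambda$, $\lambda\sigma$ and $1/\sigma$ are bounded, and
\[
\rho=(e^{\lambda\sigma}-1)/\lambda-1=O(1+|u|).
\]
Thus each $b_n$ has polynomial growth on the strip.

On the lines $\im u=\pm\pi$ we have proved that $|B_u(\zeta)|\le1$ for $|\zeta|<1$, and hence $|b_n(u)|\le1$. By the Phragm\'en--Lindel\"of principle, $|b_n|\le1$ on the whole strip. For fixed $|\zeta|<1$, the function $u\mapsto B_u(\zeta)$ is then bounded and continuous on the strip, and holomorphic inside. A second application of the principle gives $|B_u(\zeta)|\le1$.

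Each $B_u$ extends continuously to $|\zeta|\le1$. By Vitali's theorem, $B_u(\zeta)$ is holomorphic in $u$ on the open strip also when $|\zeta|=1$. For real $u$ it is known that $B_u(1)=1$, and that $|B_u|<1$ at all other points of the closed disk \cite[Proposition~7.1 and its proof]{Cotti}. The identity theorem and the maximum principle extend these two statements to the open strip. In particular $\rho\ne0$, since otherwise $B_u$ would vanish identically.

\smallskip\noindent\emph{Local behavior.}
Now let $\lambda\in\C^*$ be arbitrary. As $\Phi'$ has no zero in $|z|<\delta$, the inverse continues across each boundary point other than the $\rho_\sigma$. At $\rho_\sigma$, inversion near the simple critical point $\sigma$ gives the Puiseux expansion, with $(a_\sigma/\sigma)^2=2/\kappa$ and $\kappa=\sigma^2\lambda e^\sigma/\rho_\sigma$.

Approaching $\rho_\sigma$ within the disk, $(1-t/\rho_\sigma)^{1/2}$ can have any argument in $(-\pi/4,\pi/4)$. The bound $|\Psi|<\delta$ therefore gives $|\Arg(a_\sigma/\sigma)|\le\pi/4$, and so $\re\kappa\ge0$. It remains to exclude equality. For $\lambda<0$ this is Proposition~\ref{prop:minmod}. On the open strip, $\re\kappa$ is a nonnegative harmonic function of $u$ that is positive for real $u$, so it is positive everywhere.
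\end{proof}

\section{Coefficient asymptotics in fixed genus}\label{sec:asymptotics}

The strict angle bound in Theorem~\ref{thm:A} implies that $\Psi$ sends a whole $\Delta$-domain into the disk $|z|<\delta$. The all-light series therefore needs no continuation beyond that disk.

\subsection{Growth classes and composition}
For real $e$, let $\mathscr O_e$ be the class of series with $[z^n]F=O(\delta^{-n}n^{e-1})$. Let $\mathfrak o_e$ be the class with $o$ in place of $O$. Elementary convolution estimates give the following rules.
\begin{itemize}
\item Every class contains the entire functions and is stable under multiplication by them.
\item If $e,e'>0$, then $\mathscr O_e\mathscr O_{e'}\subset\mathscr O_{e+e'}$ and $\mathfrak o_e\mathscr O_{e'}\subset\mathfrak o_{e+e'}$.
\item Differentiation sends $\mathfrak o_e$ to $\mathfrak o_{e+1}$, and $P\in\mathscr O_1$.
\end{itemize}

\begin{lemma}[Composition]\label{lem:composition}
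Let $e>-1$. If $F\in\mathscr O_e$, then $[t^n]F(\Psi(t))=O(r^{-n}n^{e/2-1})$, with a constant proportional to the constant in the bound for $F$. If $F\in\mathfrak o_e$, the same holds with $o$ in place of $O$.
\end{lemma}

\begin{proof}
For small $\eta>0$, Theorem~\ref{thm:A} shows that $\Psi$ is holomorphic on
\[
\Delta=\bigl\{t:\ |t|<r+\eta,\ \ t\ne\rho_\sigma\text{ and }|\Arg(1-t/\rho_\sigma)|<\tfrac\pi2+\eta\text{ for all }\sigma\bigr\}.
\]
Put $d(t)=\min_\sigma|1-t/\rho_\sigma|$. After decreasing $\eta$, we have on $\Delta$
\[
\delta-|\Psi(t)|\ge c\,d(t)^{1/2},\qquad \Psi'(t)=O(d(t)^{-1/2}),
\]
for some $c>0$. Near $\rho_\sigma$ this follows from the Puiseux expansion, once $|\Arg(a_\sigma/\sigma)|+\eta/2<\pi/4$. Elsewhere it follows by compactness.

If $F\in\mathscr O_e$, then $F'(z)=O((\delta-|z|)^{-e-1})$ for $|z|<\delta$. Hence $(F\circ\Psi)'=O(d^{-e/2-1})$ on $\Delta$. By singularity transfer \cite[Sections~VI.3 and~VI.5]{FS}, its coefficients are $O(r^{-n}n^{e/2})$. Integration gives the first assertion. If $F\in\mathfrak o_e$, each of these estimates holds with $o$, as $|z|\to\delta$, $d\to0$ and $n\to\infty$ respectively.
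\end{proof}

\begin{lemma}[The universal part]\label{lem:universal}
The coefficients of $A_g^0$ and $A_g^0\circ\Psi$, multiplied by $n!$, satisfy $(\mathrm L_g)$ and $(\mathrm{DM}_g)$ respectively.
\end{lemma}

\begin{proof}
Let $g\ge2$. The function $A_g^0$ is meromorphic, and \eqref{eq:local} gives its leading terms at the dominant poles. The composite is holomorphic on $\Delta$, and near $\rho_\sigma$
\[
P(\Psi(t))=(\lambda a_\sigma)^{-1}(1-t/\rho_\sigma)^{-1/2}+O(1).
\]
Transfer gives both formulas. For $g=1$, apply the same argument to the derivatives:
\[
(A_1^0)'=\tfrac12e^{(\lambda-1)z}P=\frac1{2(\sigma-z)}+O(1),
\qquad
(A_1^0\circ\Psi)'=\frac1{4(\rho_\sigma-t)}+O(d^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Weak tameness}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:universal}, $(\mathrm L_g)$ is equivalent to $R_g^\mu\in\mathfrak o_m$. Lemma~\ref{lem:composition} with $e=m$ then proves (1).

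Condition $(\mathrm S_h)$ says that $V_{h,0}^\mu\in\mathfrak o_{3h-3}$. For $g=1$, assertion (2) thus follows from Proposition~\ref{prop:cotti}(1).

Let $g\ge2$. By \eqref{eq:vertex}, the genus-zero vertex series are entire, and $V_{h,d}^\mu\in\mathfrak o_{3h-3+d}$ for $1\le h<g$. Consider a graph $\Gamma\notin\mathfrak T_g$ with at least one edge. All its vertices have genus less than $g$, and at least one has $3h_v-3+d_v>0$. By \eqref{eq:dimension} and the product rules, its term in \eqref{eq:remainder} lies in $\mathfrak o_m$.

Condition $(\mathrm Q_g)$ says that $D_\tau^\mu\in\mathfrak o_{m-k_\tau}$, so each $D^\mu_\tau P^{k_\tau}$ lies in $\mathfrak o_m$ as well. The only remaining term is $V_{g,0}^\mu$, from the graph without edges. Hence $R_g^\mu\in\mathfrak o_m$ if and only if $(\mathrm S_g)$ holds.
\end{proof}

\begin{remark}[Genus zero]
One has $e^{\Psi}=1+t+(G_0^\mu)'$ by \cite[Proposition~5.8]{Cotti}. Theorem~\ref{thm:A} and transfer therefore give, for every measure with $\lambda\ne0$,
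\[
\mu(\overline M_{0,n})=n!\,n^{-5/2}\Bigl(\sum_{\sigma\in\Sigma_\lambda}
\frac{\rho_\sigma e^\sigma a_\sigma}{2\sqrt\pi}\rho_\sigma^{-n}+O(r^{-n}n^{-1})\Bigr).
\]
\end{remark}

\section{Motivic measures from cusp forms}\label{sec:modular}

Cusp forms of different weights give commuting copies of $\SL_2$ acting on $\ell$-adic cohomology. Taking characters of their product gives a measure with infinitely many free parameters. Hodge--Tate weights bound the degree of this measure in each parameter.

\subsection{Commuting copies of $\SL_2$}
Fix a prime $\ell$ and an embedding $\Qbar\subset\C_\ell$. Consider the finite-dimensional continuous semisimple $\Q_\ell$-representations of open subgroups of $\operatorname{Gal}(\Qbar/\Q)$ that are Hodge--Tate at the chosen place. A morphism is a linear map commuting with some open subgroup. These form a neutral Tannakian category. Let $\mathbb G$ be its group, extended to $\C_\ell$.

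The image of $\mathbb G$ in any object is the identity component of the Zariski closure of the Galois image. It is therefore connected and reductive. The Hodge--Tate decomposition defines a cocharacter of $\mathbb G$ \cite{Serre}. We write $\Theta$ for its derivative, whose eigenvalues are the Hodge--Tate weights.

We use three standard facts.
\begin{enumerate}
\item[(F1)] For $Y$ smooth and projective over $\Qbar$, the representation $H^j(Y,\Q_\ell)$ is pure of weight $j$ \cite{DeligneWeil}. It is Hodge--Tate, with weights in an interval of length $\dim Y$ \cite{FaltingsPadic}.
\item[(F2)] Let $\mathbb V$ be the first cohomology of the universal elliptic curve over $\mathcal M_{1,1}$. For even $k\ge4$, the compactly supported Euler characteristic is
\[
e_c(\mathcal M_{1,1},\Sym^{k-2}\mathbb V)=-1-S[k].
\]
Here $S[k]$ is pure of weight $k-1$, and $S[k]\otimes\C_\ell=\bigoplus_fV_f$. The sum runs over the normalized cuspidal eigenforms of level one and weight $k$, and $\dim V_f=2$ \cite{DeligneModular}; see also \cite[Section~2]{BFG}. The two Hodge--Tate weights of $V_f$ differ by $k-1$ \cite{FaltingsModular}.
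\item[(F3)] A form of level one has no complex multiplication. Consequently $V_f$ is absolutely irreducible on every open subgroup \cite[Section~4]{Ribet}.
\end{enumerate}

Let $\beta_k$ be the dimension of the space of level-one cusp forms of weight $k$, and put
\[
\mathcal K=\{k:\beta_k>0\}=\{12,16,18,20,\ldots\}.
\]
Choose one eigenform $f_k$ for each $k\in\mathcal K$. By (F3), the image of $\mathbb G$ in $\mathrm{GL}(V_{f_k})$ contains $\SL_2$.

Take any algebraic quotient of $\mathbb G$ through which $V_{f_k}$ factors. Its Lie algebra has a unique simple ideal $\mathfrak s_k$ acting nontrivially on $V_{f_k}$, and this ideal maps isomorphically onto $\mathfrak{sl}(V_{f_k})$. The inverse isomorphisms integrate compatibly to a homomorphism
\[
\iota_k:\SL_2\longrightarrow\mathbb G.
\]
On $\mathfrak s_k$, the operator $\operatorname{ad}\Theta$ has eigenvalues $0,\pm(k-1)$. The ideals $\mathfrak s_k$ are therefore distinct, and the images of the $\iota_k$ commute.

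\begin{lemma}[Degree bound]\label{lem:level}
Let $W$ be a $\mathbb G$-module on which the eigenvalues of $\Theta$ lie in an interval of length $D$. If $\bigotimes_k\Sym^{j_k}$ occurs in its restriction to finitely many of the $\iota_k$, then $\sum_k(k-1)j_k\le D$. Moreover, $\iota_k$ acts trivially on $S[k']$ for $k'\ne k$.
\end{lemma}

\begin{proof}
In a suitable algebraic quotient, write $\Theta=\sum_k\Theta_k+\Theta'$. Here $\Theta_k\in\mathfrak s_k$, and $\Theta'$ commutes with the chosen ideals. In the standard representation, $\Theta_k$ has eigenvalues $\pm(k-1)/2$.

Let $c$ be an eigenvalue of $\Theta'$ on the multiplicity space of $\bigotimes_k\Sym^{j_k}$. Then both numbers $c\pm\frac12\sum_k(k-1)j_k$ are eigenvalues of $\Theta$ on $W$. This proves the inequality.

If $\iota_k$ acts nontrivially on some $V_f$, it acts by the standard representation. The two eigenvalues of $\Theta$ on $V_f$ then differ by exactly $k-1$, so $f$ has weight $k$.
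\end{proof}

\subsection{A refinement of the virtual Poincar\'e polynomial}
Introduce variables $s$ and $T_k$ for $k\in\mathcal K$, and put
\[
x_k=T_k+T_k^{-1}-2,\qquad
J_j(z)=\sum_{i\ge0}\frac{(2j+1)\,s^{2i}z^{2i+2j}}{i!\,(i+2j+1)!}.
\]
We set $x_k=0$ for $k\notin\mathcal K$.

\begin{proposition}[The modular measure]\label{prop:measure}
There is a ring homomorphism $\Pi:K_0(\Var_\C)\to\Z[s,x_k:k\in\mathcal K]$ with $\Pi(\LL)=s^2$ and the following properties.
\begin{enumerate}
\item If $X$ is defined over $\Qbar$ and has dimension $D$, then $\Pi(X)$ is a sum of $b_c(X)$ terms $\pm s^j\prod_kT_k^{e_k}$, with $0\le j\le2D$ and $\sum_k(k-1)|e_k|\le D$. In particular, $x_k$ does not occur if $k>D+1$.
\item If, in addition, all constituents of $H_c^\bullet(X,\Q_\ell)$ have the form $\Q_\ell(-j)$, then $\Pi(X)\in\Z[s]$.
\item There are positive integers $\nu_k$ such that
\begin{equation}\label{eq:elliptic}
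(V_{1,0}^\Pi)'=e^{(1+s^2)z}\Bigl(s^2J_0-\sum_{\substack{k\ge4\\k\ \mathrm{even}}}
\bigl(1+s^{k-1}(2\beta_k+\nu_kx_k)\bigr)J_{k/2-1}\Bigr).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
First let $X$ be a variety over $\Qbar$ of dimension $D$. By resolution of singularities, excision and induction on $D$, every constituent of $H_c^i(X,\Q_\ell)$ occurs in some $H^j(Y,\Q_\ell)$ with $Y$ smooth and projective of dimension at most $D$. By (F1), the semisimplification of $H_c^i(X,\Q_\ell)$ is a direct sum of $\mathbb G$-modules $H^{i,j}$, pure of weights $0\le j\le2D$. Define
\[
\Pi(X)=\sum_{i,j}(-1)^is^j\operatorname{tr}
\Bigl(\prod_k\iota_k\bigl(\operatorname{diag}(T_k,T_k^{-1})\bigr)\Bigm|H^{i,j}\Bigr).
\]
Lemma~\ref{lem:level}, applied to each constituent, shows that only finitely many factors act nontrivially, and proves (1). The trace is invariant under each substitution $T_k\mapsto T_k^{-1}$, so it is an integer polynomial in the $x_k$. Excision and the K\"unneth formula make $\Pi$ a ring homomorphism on $K_0(\Var_{\Qbar})$. Since $\SL_2$ acts trivially on a one-dimensional space, $\Pi(\LL)=s^2$ and (2) holds.

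To extend $\Pi$ to complex varieties, let $\Omega=\bigcup_n\Qbar((t^{1/n}))$. This field is algebraically closed and has the cardinality of the continuum, so there is an embedding $\C\to\Omega$ over $\Qbar$. The motivic volume is a ring homomorphism $K_0(\Var_\Omega)\to K_0(\Var_{\Qbar})$ sending the generic fiber of a smooth proper model to its special fiber \cite[Corollary~3.1.3]{NicaiseShinder}. Constant models show that the composite
\[
K_0(\Var_\C)\longrightarrow K_0(\Var_\Omega)\longrightarrow K_0(\Var_{\Qbar})
\]
is a left inverse of base change. We compose $\Pi$ with it.

For (3) we repeat, with $\ell$-adic coefficients, the computation of Kiem and Cotti in \cite[Section~6.4]{Cotti}. The variety $\mathcal V_{1,0,n+1}$ is the coarse space of the $n$-th fiber power of the universal elliptic curve. Its Euler characteristic is $e_c(\mathcal M_{1,1},(1+\LL-\mathbb V)^n)$. Odd powers of $\mathbb V$ contribute zero, because the elliptic involution acts on them by $-1$. With $\LL=s^2$, the Clebsch--Gordan rule gives
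\[
\sum_{i\ge0}\mathbb V^{\otimes2i}\frac{z^{2i}}{(2i)!}=\sum_{j\ge0}J_j(z)\Sym^{2j}\mathbb V.
\]
The term $j=0$ contributes $s^2J_0$, and (F2) applies to the others. By Lemma~\ref{lem:level}, $S[k]$ contributes $s^{k-1}(2\beta_k+\nu_kx_k)$. For $k\in\mathcal K$, the integer $\nu_k\ge1$ is the number of summands $V_f$ on which $\iota_k$ acts nontrivially.
\end{proof}

\subsection{Tameness of the specializations}
From now on fix $\lambda\in\C^*$ and a square root $s$ of $\lambda$. For $x=(x_k)\in\C^{\mathcal K}$, let $\mu_x$ be the corresponding specialization of $\Pi$. It is a measure with Lefschetz value $\lambda$.

\begin{proposition}\label{prop:tame}
The measure $\mu_x$ is graph-tame if $|x_k|^{1/k}$ is bounded, and is not vertex-tame otherwise. It is weakly tame in every genus if $|x_k|^{1/k}=o(k)$.
\end{proposition}

\begin{proof}
We have $|T_k^{\pm1}|\le|x_k|+3$. Put $M_D=\max_{2\le k\le D+2}(|x_k|+3)^{1/(k-1)}$. For $X$ over $\Qbar$ of dimension at most $D$, Proposition~\ref{prop:measure}(1) gives
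\begin{equation}\label{eq:bound}
|\mu_x(X)|\le b_c(X)\max(1,|\lambda|)^DM_D^D.
\end{equation}
Combine this with Proposition~\ref{prop:cotti}(3), and with \eqref{eq:vertex} for the type $(1,0)$. If $M_D$ is bounded, then $\mu_x$ is graph-tame. If $M_D=o(D)$, then all vertex and residual series are entire, so $\mu_x$ is weakly tame in every genus.

Conversely, put $\mathbb E=1+\LL-\mathbb V$. The recurrence
\[
\Sym^{j+1}\mathbb V=(1+\LL-\mathbb E)\Sym^j\mathbb V-\LL\Sym^{j-1}\mathbb V
\]
expresses $\Sym^{k-2}\mathbb V$ as a polynomial in $\mathbb E$ and $\LL$. By (F2), the number $1+s^{k-1}(2\beta_k+\nu_kx_k)$ is then a linear combination of the $\mu_x(\mathcal V_{1,0,n})$ with $n<k$, with coefficients of total size $O(C^k)$. Vertex tameness therefore bounds $x_k$ exponentially.
\end{proof}

\section{Wild measures and sharpness}\label{sec:wild}

We now choose the parameters so that the universal formulas fail. Genus one is explicit. In higher genus we cannot compute $\Pi$, but a pole-order argument shows that every parameter of large index occurs.

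\subsection{Genus one}
Since $J_j=z^{2j}/(2j)!+\cdots$, formula \eqref{eq:elliptic} shows that, for $k\in\mathcal K$,
\[
\mu_x(\overline M_{1,k-1})=-\nu_ks^{k-1}x_k+(\text{a polynomial in the }x_{k'}\text{ with }k'<k).
\]
Here we used Proposition~\ref{prop:cotti}(1) and $\Psi(t)=t+\cdots$. Thus the values $\mu(\overline M_{1,n})$ for $n=11$ and all odd $n\ge15$ can be prescribed arbitrarily and simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:C}(3) and (4)]
Every even formal series $f(z)$ can be written as $\sum_jc_jJ_j$. Each $J_j$ is entire, and $2j+2\in\mathcal K$ for all but finitely many $j$. The series $V_{1,0}^{\mu_0}$ is entire by Proposition~\ref{prop:tame}. Hence, by \eqref{eq:elliptic}, for each even $f$ there is an $x$ with
\begin{equation}\label{eq:free}
(R_1^{\mu_x})'=e^{(1+\lambda)z}f(z)+(\text{an entire function}).
\end{equation}

First take $f=1/(\sigma^2-z^2)$ with $\sigma\in\Sigma_\lambda$. Then $V_{1,0}^{\mu_x}\in\mathscr O_0$, which is $(\mathrm S_1)$ with $O$ in place of $o$. As $t\to\rho_\sigma$ radially,
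\[
(R_1^{\mu_x}\circ\Psi)'(t)\sim\frac{e^{(1+\lambda)\sigma}}{4\sigma(\rho_\sigma-t)}.
\]
The coefficients of this derivative are therefore not $o(r^{-n})$. So $(\mathrm{DM}_1)$ fails, and with it $(\mathrm L_1)$.

Next, the compact set $\Psi(\{|t|\le r\})$ meets the circle $|z|=\delta$ in at most two points. Choose $z_0$ with $0<|z_0|<\delta$ such that $\pm z_0$ lie outside this set, and take $f=1/(z_0^2-z^2)$. The series $R_1^{\mu_x}$ has radius $|z_0|<\delta$, so $(\mathrm L_1)$ fails. On the other hand, $(R_1^{\mu_x}\circ\Psi)'$ is holomorphic and $O(d^{-1/2})$ on a sufficiently small domain $\Delta$. By transfer, $(\mathrm{DM}_1)$ holds. This proves (3).

For (4), take $x_k=k^{k/2}$ in Proposition~\ref{prop:tame}.
\end{proof}

\subsection{Dependence on the parameters}

\begin{lemma}\label{lem:nonconstant}
There is an integer $k_0=k_0(\lambda)$ with the following property. Fix $g\ge1$, and let $X_n$ be either of the families $\overline M_{g,(0^+)^n}$ and $\overline M_{g,n}$. Let $k\in\mathcal K$ with $k\ge k_0$. Fix all coordinates of $x$ except $x_k$, with only finitely many of them nonzero. Then, for some $n$, the polynomial $x_k\mapsto\mu_x(X_n)$ is nonconstant.
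\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma_\lambda$. The definition of $J_j$ gives
\[
\Bigl|\frac{(2j)!}{\sigma^{2j}}J_j(\sigma)-1\Bigr|\le\exp\Bigl(\frac{|\lambda\sigma^2|}{2j+2}\Bigr)-1.
\]
Choose $k_0$ so that $J_{k/2-1}(\sigma)\ne0$ for all even $k\ge k_0$.

Write $\partial F$ for the difference between the values of a series $F$ at $x_k=1$ and at $x_k=0$. Composition with $\Psi$ is invertible, so it suffices to prove $\partial A_g\ne0$. By \eqref{eq:vertex} and \eqref{eq:elliptic},
\[
\partial V_{1,1}=e^{-z}\,\partial V_{1,0}'=-\nu_ks^{k-1}e^{\lambda z}J_{k/2-1}(z).
\]
This function does not vanish at $\sigma$. In particular, the case $g=1$ follows.

Let $g\ge2$. Both measures are graph-tame, so all vertex and residual series in \eqref{eq:remainder} are entire. Hence $\partial A_g$ has a pole of order at most $m-1$ at $\sigma$. Only the terms containing $P^{m-1}$ can contribute to that order.

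A residual term with $k_\tau=m-1$ is attached to a graph in $\mathfrak T_g$. The varieties $Y_{\tau,n}$ are then disjoint unions of products of punctured lines. All constituents of their cohomology are Tate, and the same holds for $H_c^\bullet(Y_{\tau,n}/G_\tau)=H_c^\bullet(Y_{\tau,n})^{G_\tau}$. By Proposition~\ref{prop:measure}(2), $\partial D_\tau=0$.

By \eqref{eq:dimension}, a graph with $m-1$ edges has one vertex of type $(0,4)$ or $(1,1)$, and all its other vertices have type $(0,3)$. In the first case its term does not depend on $x$. In the second case there are $2g-3$ rational vertices. Graphs of the second kind exist: take a rational trivalent graph of genus $g-1$ with one leg, and attach a genus-one vertex to the leg. Let $\gamma_g'>0$ be the sum of $1/|\Aut\Gamma|$ over these graphs. Near $\sigma$ we obtain
\[
\partial A_g=\gamma_g'\,e^{(2g-3)(\lambda-2)z}\,(\partial V_{1,1})\,P^{m-1}+O(|z-\sigma|^{-m+2}).
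\]
This has a pole of exact order $m-1\ge2$, so it is nonzero.
\end{proof}

\subsection{Prescribed values and prescribed errors}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
List the pairs consisting of a genus $g\ge1$ and a chamber so that each pair occurs infinitely often. Start with $x=0$.

At a given step, $x$ has finite support, and finitely many equalities have been imposed on varieties of dimension at most some $D$. Let $X_n$ be the family of the next pair in the list. Choose $k\in\mathcal K$ larger than $k_0$, than $D+1$, and than all indices used so far.

By Lemma~\ref{lem:nonconstant}, some $\mu_x(X_n)$ is a nonconstant polynomial in $x_k$. Choose $x_k\in\C$ so that this polynomial takes the prescribed value. By Proposition~\ref{prop:measure}(1), the earlier equalities are unaffected. The same proposition gives $\dim X_n\ge k-1>D$, so the equality is a new one.

Each coordinate is changed at most once. The limiting $x$ satisfies all the imposed equalities.
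\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $X_n$ be the chosen family, and let $e_n(x)$ be the value of $|\epsilon_n|/\eta_n$ for $\mu_x$. Suppose that $x$ ranges over a bounded set with fixed finite support. By \eqref{eq:bound} and Proposition~\ref{prop:cotti}, the series $R_g^{\mu_x}$ then lie in $\mathscr O_{m-1/2}$ with a uniform constant. By Lemmas~\ref{lem:composition} and~\ref{lem:universal}, $e_n(x)\to0$ uniformly on this set.

Start with $x=0$ and an $n_0$ such that $e_n(0)<1$ for $n\ge n_0$. Suppose that $x$ has finite support and $e_n(x)<1$ for $n\ge n_i$. Choose $k\in\mathcal K$ larger than $k_0$, than $m+n_i+1$, and than all indices used so far. Since $\dim X_n=m+n$, changing $x_k$ does not affect $e_n$ for $n<n_i$.

By uniform convergence, $\sup_{n\ge n_i}e_n$ is a continuous function of $x_k\in[0,\infty)$. It is less than one at $x_k=0$, and it is unbounded by Lemma~\ref{lem:nonconstant}. Choose $x_k$ so that it equals one. The supremum is attained, and there is an $n_{i+1}>n_i$ with $e_n<1$ for all $n\ge n_{i+1}$.

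For the limiting $x$, the maximum of $e_n(x)$ over $n_i\le n<n_{i+1}$ equals one for every $i$. Thus $\limsup e_n(x)=1$.
\end{proof}

\end{document}
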